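# Quantized Polynomial Algebras, Differential Operators and the Boij–Söderberg Conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Boij–Söderberg decomposition conjecture for every graded formal quantization of a polynomial algebra in characteristic zero, in any number of variables. The companion conjecture on the existence of pure resolutions holds once the coefficients are extended to a suitable division algebra. For quantum affine spaces, both conjectures hold without such an extension. The main tool is a realization of the quantized generators as linear forms in commuting variables, with differential operators as coefficients. As an application, the multiplicity conjecture follows for homogenized Weyl and enveloping algebras and for very general Sklyanin and Feigin–Odesskii algebras.

## 1. Introduction and Preliminaries

**1.1** Let $k$ be a field of characteristic zero and $S=k[y_1,\dots,y_n]$, $n\ge 2$. The *Betti table* $\beta(M)=(\beta_{ij})$ of a finitely generated graded module $M$ records the number of generators of degree $j$ in the $i$-th term of its minimal free resolution.

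A *degree sequence* is a sequence of integers $d=(d_0<\dots<d_s)$, whose *length* $s$ satisfies $0\le s\le n$. Its *pure diagram* $\pi(d)$ is the table whose nonzero entries are
$$\pi(d)_{i,d_i}=\frac{\prod_{l\ne 0}(d_l-d_0)}{\prod_{l\ne i}|d_l-d_i|}\qquad(0\le i\le s).\tag{i}$$
Degree sequences are ordered termwise, missing terms being read as $\infty$. We call a table *decomposable* if it equals $\sum_t c_t\,\pi(d^t)$ with $c_t>0$ and $d^1<d^2<\cdots<d^r$.

Such an expression is unique. Indeed, $d^1_i$ is the least $j$ with $\beta_{ij}\neq0$, and $c_1$ is the largest $c$ for which $\beta-c\,\pi(d^1)$ is nonnegative. In particular, the coefficients of an integral table are rational.

The conjectures of Boij and Söderberg [2, 3] are the following statements.

**(E)** *Every pure diagram has a positive multiple which is a Betti table.*

**(D)** *Every Betti table is decomposable.*

For $S$, statement (E) was proved in [8, 9]. Statement (D) was proved by Eisenbud and Schreyer [9] for Cohen–Macaulay modules and extended to all modules in [3].

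Both statements make sense for the coordinate algebras of noncommutative projective spaces, where new Betti tables occur. For example, let $A$ be the homogenized Weyl algebra, with $xy-yx=z^2$ and $z$ central. Then $A/(Ax+Ay)$ has dimension two, and its minimal resolution is
$$0\to A(-4)\to A(-3)^2\to A(-1)^2\to A.$$
Krull's height theorem forbids this table over $k[x,y,z]$. Degenerating a module to the commutative algebra therefore changes its table, and the question is whether (D) and (E) survive quantization.

**1.2** The theory has been carried over to other commutative rings by means of Ulrich and lim Ulrich sheaves [7, 10]. On the noncommutative side, Zhang twists of $S$ have the same graded modules as $S$ [16], and Betti numbers of rank one modules over three-dimensional regular algebras were studied in [6]. We know of no published treatment of quantizations in arbitrary dimension.

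In this paper we prove (D) for all graded formal quantizations of $S$, and (E) for the same algebras with coefficients in a division algebra depending only on $k$ and $n$ (Theorem 4.2). For quantum affine spaces with arbitrary parameters, we prove both statements over $k$ itself (Theorem 4.3). We do not treat arbitrary Artin–Schelter regular algebras, and we do not claim (E) for a general quantization without extending the coefficients.

The main step is taken in Section 2. We show that a quantization maps to a polynomial ring $D[y_1,\dots,y_n]$ in central variables over a division ring, in such a way that its generators become a basis of the linear forms.

The universal coefficient algebra for linear substitutions of this kind is due to Manin [12]. The closest earlier result is that of Raedschelders and Van den Bergh [14], who related Koszul Artin–Schelter regular algebras with the same Hilbert series by cocycle twists. To compare Betti numbers we need coefficients in a ring which has a dimension theory, and this is what our construction supplies.

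Section 3 checks that the arguments of [2, 3, 9] work over a division ring. Section 4 combines the two.

**1.3** A *quantization* will mean a graded $k[[\hbar]]$-algebra $\mathcal A=\bigoplus_{j\ge0}\mathcal A_j$ with each $\mathcal A_j$ free of finite rank, together with a graded isomorphism
$$\mathcal A/\hbar\mathcal A\cong k[x_1,\dots,x_n],\qquad \deg x_i=1.$$
We lift the $x_i$ to generators of $\mathcal A$. Every quadratic Poisson structure has such a quantization [11].

Put $K=k((\hbar))$. A *coefficient ring* is either a field extension of $K$, or the division ring $E((\hbar))$ for a division $k$-algebra $E$. For a coefficient ring $\Delta$, set
$$A_\Delta=\mathcal A\otimes_{k[[\hbar]]}\Delta .$$
Modules are finitely generated graded left modules unless stated otherwise.

**1.4** Let $\Delta$ be any division $k$-algebra. Let $A$ be obtained, by extending scalars to $\Delta$, from a connected graded algebra with generators $x_1,\dots,x_n$ of degree one over a central subfield of $\Delta$. Call $A$ *standard* if its graded left ideals satisfy the ascending chain condition and the right module $\Delta=A/A_{>0}$ has a free resolution with terms $A(-i)^{\binom ni}$.

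In that case $\dim_\Delta A_j=\dim_kS_j$, Betti tables have finite support, and $\beta_{ij}(M)$ is the dimension over $\Delta$ of the middle homology of a complex
$$M_{j-i-1}^{\binom n{i+1}}\longrightarrow M_{j-i}^{\binom ni}\longrightarrow M_{j-i+1}^{\binom n{i-1}}.\tag{i}$$

**Lemma.** *For every quantization $\mathcal A$ and every coefficient ring $\Delta$, the ring $A_\Delta$ is standard.*

*Proof.* Take a graded free resolution of the right $\mathcal A$-module $k[[\hbar]]$ which is minimal with respect to $(\hbar,\mathcal A_{>0})$. Since there is no $\hbar$-torsion, it reduces modulo $\hbar$ to the minimal resolution of $k$ over $k[x]$. Its terms are therefore $\mathcal A(-i)^{\binom ni}$. It is split over $k[[\hbar]]$, so it stays exact after extension to $\Delta$.

Let $V$ be $E[[\hbar]]$ if $\Delta=E((\hbar))$, and otherwise a valuation ring of $\Delta$ dominating $k[[\hbar]]$. Let $\bar V$ be its residue division ring. For a left subspace $I\subset\Delta^N$, Gaussian elimination with pivots of least valuation shows that the image of $I\cap V^N$ in $\bar V^N$ has the same dimension as $I$.

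A graded left ideal of $A_\Delta$ thus reduces to a graded left ideal of the noetherian ring $\bar V[x]$ with the same Hilbert function. Reduction preserves inclusions, so the chain condition follows. ∎

**1.5** We shall use three known results.

(1) The Segre product $\bigoplus_p B_p\otimes B'_p$ of Koszul algebras $B,B'$ is Koszul [1]. The quadratic dual of a Koszul algebra is Koszul, and its Koszul complex is exact in positive homological degrees [13, Chapters 2 and 3].

(2) Let $R$ be a ring with an exhaustive filtration $R_0\subset R_1\subset\cdots$. If $\operatorname{gr}R$ is a left and right Ore domain, then $R$ embeds in a division ring (Cohn [5]).

(3) For every degree sequence $d$ of length $s$, there is a $GL_s$-equivariant graded module of finite length over $k[y_1,\dots,y_s]$ whose Betti table is a positive multiple of $\pi(d)$ [8]. Its extension to $S$ has the same Betti table and carries a compatible $\mathbb Z^n$-grading.

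## 2. Differential Operators and a Realization Theorem

**2.1** Let $\mathfrak g$ be the graded Lie algebra with generators $\xi_{ia}$ $(1\le i,a\le n)$ of degree one and relations
$$[\xi_{ia},\xi_{jb}]+[\xi_{ib},\xi_{ja}]=0.\tag{i}$$
Its enveloping algebra $U$ is the algebra of Manin matrices [12]. The relations say exactly that the elements
$$\ell_i=\sum_a\xi_{ia}\,y_a\in U\otimes S$$
commute with one another.

Let $P=\bigoplus_jU_j^*$ be the graded dual Hopf algebra of $U$, and let $\mathfrak m$ be its augmentation ideal. Symmetrization identifies $U$ with $\operatorname{Sym}\mathfrak g$ as a graded coalgebra. Hence $P$ is a polynomial algebra in countably many variables.

The rule $(\xi f)(b)=f(b\xi)$ makes $\mathfrak g$ act on $P$ by derivations. In Sweedler's notation,
$$\sum(\xi f)_{(1)}\otimes(\xi f)_{(2)}=\sum f_{(1)}\otimes\xi f_{(2)}.\tag{ii}$$

Let $\Lambda$ be the exterior algebra on $e_1,\dots,e_n$. To a $\mathfrak g$-module $N$ we attach the complex
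$$C^p(N)=\Lambda^p\otimes S_p\otimes N,\qquad \partial=\sum_{i,a}e_i\otimes y_a\otimes\xi_{ia}.\tag{iii}$$

**Lemma.** *We have $H^p(C(P))=0$ for all $p\ge1$.*

*Proof.* The algebra $Q=\bigoplus_p\Lambda^p\otimes S_p$ is Koszul by 1.5 (1). Its quadratic dual is generated by the basis $\xi_{ia}$ dual to $e_i\otimes y_a$, subject to the vanishing of
$$\Big(\sum_{i,a}e_i\otimes y_a\otimes\xi_{ia}\Big)^2=\sum_{i<j}e_ie_j\otimes[\ell_i,\ell_j].$$
So this dual is $U$. The complex $C(P)$ is the graded dual of the Koszul complex $U\otimes Q_\bullet^*$, which is exact in positive degrees. ∎

**2.2** Let $I$ be the kernel of the multiplication $P\otimes P\to P$. Recall that $T\in\operatorname{End}_kP$ is a *differential operator of order at most $m$* if the map $f\otimes g\mapsto T(f)g$ vanishes on $I^{m+1}$.

Denote the space of these operators by $\mathcal W_m$, and put $\mathcal W=\bigcup_m\mathcal W_m$. This is a filtered algebra. Since $\mathfrak g$ acts on $P$ by derivations, it acts on each $\mathcal W_m$ by commutators.

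**Proposition.** *The $\mathfrak g$-module $\mathcal W_m$ is a direct product of copies of $P$. Consequently, $H^p(C(\mathcal W))=0$ for all $p\ge1$.*

*Proof.* For $\tau\in\operatorname{End}_kP$, set
$$T_\tau(f)=\sum\tau(f_{(1)})\,f_{(2)}.$$
The map $\tau\mapsto T_\tau$ is bijective, its inverse being convolution with the antipode.

The algebra automorphism $f\otimes g\mapsto\sum f_{(1)}\otimes f_{(2)}g$ of $P\otimes P$ carries $I$ onto $\mathfrak m\otimes P$. Therefore $T_\tau\in\mathcal W_m$ if and only if $\tau(\mathfrak m^{m+1})=0$.

For $\xi\in\mathfrak g$, the Leibniz rule and 2.1 (ii) give
$$\xi\big(T_\tau(f)\big)=\sum\xi\big(\tau(f_{(1)})\big)f_{(2)}+\sum\tau(f_{(1)})\,\xi f_{(2)}=T_{\xi\circ\tau}(f)+T_\tau(\xi f).$$
Thus $[\xi,T_\tau]=T_{\xi\circ\tau}$. It follows that
$$\mathcal W_m\cong\operatorname{Hom}_k(P/\mathfrak m^{m+1},P),$$
with $\mathfrak g$ acting on the target alone. This proves the first assertion.

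Each $\Lambda^p\otimes S_p$ is finite dimensional, so $H^p(C(-))$ commutes with direct products and with directed unions. The second assertion now follows from Lemma 2.1. ∎

**2.3 Proposition.** *For every division $k$-algebra $E$, the algebra $\mathcal W\otimes_kE$ embeds in a division $k$-algebra $D$.*

*Proof.* Write $P=k[t_1,t_2,\dots]$. The elements of $\mathcal W_m$ are uniquely the formal sums $\sum_{|\mu|\le m}f_\mu(\partial/\partial t)^\mu$ with $f_\mu\in P$. Infinitely many terms are allowed, since only finitely many act nontrivially on a given polynomial.

Hence $\operatorname{gr}\mathcal W$ is the commutative ring of formal sums $\sum f_\mu\zeta^\mu$ of bounded degree in variables $\zeta_1,\zeta_2,\dots$. The ring $R=\operatorname{gr}\mathcal W\otimes E$ embeds in the corresponding ring with coefficients in the domain $P\otimes E$.

Setting all but finitely many $\zeta_i$ equal to zero maps $R$ to a polynomial ring over $P\otimes E$. Any two nonzero elements remain nonzero under one such map, so $R$ is a domain.

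Moreover, $R$ is the directed union of the rings $C\otimes E$, where $C$ runs through the finitely generated subalgebras of $\operatorname{gr}\mathcal W$. These are noetherian domains, so $R$ is left and right Ore.

Now apply 1.5 (2). Replacing the resulting division ring by the centralizer of $k$ in it, we may assume that $k$ is central. ∎

**2.4** We can now realize all quantizations in a single ring.

**Theorem.** *Let $E$ and $D$ be as in Proposition 2.3. For every quantization $\mathcal A$ there is a homomorphism of graded rings*
$$\varphi:A_{E((\hbar))}\longrightarrow D((\hbar))[y_1,\dots,y_n],\qquad\varphi(x_i)=\sum_au_{ia}\,y_a,$$
*which extends the inclusion $E((\hbar))\subset D((\hbar))$, and for which both the matrix $u=(u_{ia})$ and its transpose are invertible.*

*Proof.* A square matrix over $D$ has only finitely many eigenvalues in the central subfield $k$, because the corresponding eigenspaces are independent. Choose $\lambda\in k$ such that $(\xi_{ia}+\lambda\delta_{ia})$ and its transpose are both invertible over $D$.

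Grade $R=\mathcal W\otimes S$ by the degree in $y$. By 2.1 (i), the assignment $x_i\mapsto\ell_i+\lambda y_i$ defines a graded homomorphism $\varphi_1:k[x]\to R$. It makes $R$ a graded $k[x]$-bimodule.

The Koszul bimodule resolution of $k[x]$ computes the graded Hochschild cohomology of this bimodule. In internal degree zero it gives the complex with terms $\Lambda^p\otimes R_p$ and differential $\sum_ie_i\otimes[\ell_i+\lambda y_i,-]$. Since the $y_i$ are central, this complex is $C(\mathcal W)$. Proposition 2.2 yields
$$HH^2(k[x],R)_0=0.\tag{i}$$

Suppose that $\varphi_1$ has been lifted to a graded $k[\hbar]$-algebra homomorphism
$$\varphi_m:\mathcal A/\hbar^m\mathcal A\to R[\hbar]/(\hbar^m).$$
Since the $\mathcal A_j$ are free, $\varphi_m$ lifts to a graded $k[\hbar]$-linear map $\psi$ modulo $\hbar^{m+1}$. Write
$$\psi(ab)-\psi(a)\psi(b)=\hbar^m c(\bar a,\bar b),$$
where a bar denotes reduction modulo $\hbar$. Associativity shows that $c$ is a Hochschild $2$-cocycle of degree zero. By (i), there is a graded linear map $g:k[x]\to R$ with
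$$c(\bar a,\bar b)=\bar a\,g(\bar b)-g(\bar a\bar b)+g(\bar a)\,\bar b.$$
Then $\varphi_{m+1}(a)=\psi(a)+\hbar^mg(\bar a)$ is multiplicative. It is also unital, because $\varphi_{m+1}(1)$ is an idempotent congruent to $1$ modulo $\hbar$.

Passing to the limit in each degree, we obtain a homomorphism $\mathcal A\to\mathcal W[[\hbar]]\otimes S$ with
$$u_{ia}\equiv\xi_{ia}+\lambda\delta_{ia}\pmod\hbar.$$
Thus $u$ and its transpose are invertible over $D[[\hbar]]$. Finally, $\mathcal W[[\hbar]]$ commutes with $E((\hbar))$ inside $D((\hbar))$, so the homomorphism extends as required. ∎

## 3. Betti Tables over a Division Ring

The method of this section is that of [2, 3, 9]; see also [7]. We include the proofs because our coefficients do not commute.

**3.1** Let $D$ be any division $k$-algebra, and write $D[y]=D\otimes_kS$. Fix integers $a_1<\dots<a_{n-1}$ and $c$. Put
$$p(j)=\prod_l(a_l-j),\qquad h(j)=\#\{l:a_l<j\}.$$
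Let $\Omega\subset\mathbb Z^2$ consist of the pairs $(r,j)$ such that
$$r\ge2,\qquad\text{or}\qquad r=1,\ j\le c+1,\qquad\text{or}\qquad r=0,\ j\le c.$$
Define a linear form on tables by
$$L_{a,c}(\beta)=\sum_{(i-h(j),\,j)\in\Omega}(-1)^i\,\beta_{ij}\,p(j).\tag{i}$$

**Lemma.** *If $M$ is a graded $D[y]$-module of finite dimension over $D$, then $L_{a,c}(\beta(M))\ge0$.*

*Proof.* Let $X=(\mathbb P^1_k)^{n-1}$. The $n$ coefficients of a product of $n-1$ binary linear forms are sections of $\mathcal O_X(1,\dots,1)$ without a common zero. Substitute them for $y_1,\dots,y_n$ in the minimal resolution $F$ of $M$. After a twist, this gives a complex of sheaves of left $D$-spaces with terms
$$\mathcal F_i=\bigoplus_j\big(D\otimes_k\mathcal O_X(a_1-1-j,\dots,a_{n-1}-1-j)\big)^{\beta_{ij}}.$$
It is exact, because each $F[y_b^{-1}]$ is a bounded exact complex of graded free modules and hence contractible.

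By the Künneth formula, the sheaf in parentheses has cohomology only in degree $h(j)$, of dimension $|p(j)|$ over $D$.

Filter $\mathcal F$ by $j$. Since $F$ is minimal, the differential strictly lowers $j$. We obtain a spectral sequence of $D$-spaces converging to zero. Its first page has dimension
$$g_{r,j}=\beta_{r+h(j),\,j}\,|p(j)|$$
in total homological degree $r$ and filtration degree $j$. As $p(j)=(-1)^{h(j)}|p(j)|$, we have
$$L_{a,c}(\beta)=\sum_{(r,j)\in\Omega}(-1)^rg_{r,j}.$$

Each $g_{r,j}$ is the sum of the ranks of all differentials entering or leaving $(r,j)$. A differential from $(r,j)$ to $(r-1,j')$, where $j'<j$, therefore contributes its rank multiplied by
$$(-1)^r\big(\mathbf 1_\Omega(r,j)-\mathbf 1_\Omega(r-1,j')\big).$$
This factor vanishes for $r\ge3$ and for $r<0$, and it is nonnegative for $r=0,2$. For $r=1$ it is nonnegative because $j\le c+1$ implies $j'\le c$. ∎

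**3.2 Proposition.** *The Betti table of a graded $D[y]$-module of finite dimension over $D$ is decomposable, with all degree sequences of length $n$.*

*Proof.* Choose $\rho_0<\rho_1$ such that the given table $\beta$ is supported in the window
$$0\le i\le n,\qquad\rho_0\le j-i\le\rho_1.$$
Let $\mathbb V$ be the real vector space of tables $\gamma$ supported there and satisfying
$$\sum_{i,j}(-1)^i\gamma_{ij}f(j)=0\quad\text{for every polynomial $f$ of degree less than $n$.}\tag{i}$$
It contains $\beta$, since $(1-t)^n$ divides $\sum(-1)^i\beta_{ij}t^j$. By Lagrange interpolation, it also contains the pure diagrams of length $n$ in the window. Its dimension is $(n+1)(\rho_1-\rho_0)+1$.

A maximal chain of degree sequences of length $n$ in the window has this same number of members, and each step raises one term by one. Its pure diagrams are independent, since each has an entry absent from the preceding ones. They therefore span a simplicial cone of full dimension. Let $\mathcal P$ be the union of these cones.

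Let $\mathcal K\subset\mathbb V$ be the convex cone defined by all the inequalities $\gamma_{ij}\ge0$ and $L_{a,c}(\gamma)\ge0$. Lemma 3.1 gives $\beta\in\mathcal K$. Together with 1.5 (3), it also gives $\mathcal P\subset\mathcal K$.

Consider the facet obtained by omitting $d$ from a maximal chain. Write $d^-<d<d^+$ for the neighbours of $d$ when they exist. There are three cases.

*Case (1): $d$ is an end of the chain, or the two adjacent steps raise the same term.* Then some entry of $\pi(d)$ occurs in no other diagram of the chain. The corresponding coordinate $\gamma_{ij}$ vanishes on the facet and is positive on $\pi(d)$.

*Case (2): the two steps raise different terms and can be interchanged.* Let $d'$ be the other sequence between $d^-$ and $d^+$. The four pure diagrams occupy $n+3$ positions, so by (i) they are linearly dependent.

Each of the four varying positions is occupied by exactly one of $d^-,d^+$ and exactly one of $d,d'$, and all four pairs occur. Hence the coefficients of $\pi(d)$ and $\pi(d')$ in a nontrivial relation are nonzero and have the same sign. The facet is therefore shared by two cones lying on opposite sides of it.

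*Case (3): the two steps raise different terms and cannot be interchanged.* Then, for some $\nu$ and $c$, the terms of $d^-,d,d^+$ in positions $\nu,\nu+1$ are
$$(c,c+1),\qquad(c,c+2),\qquad(c+1,c+2).$$
Let $a_1<\dots<a_{n-1}$ be their common remaining terms, so that $a_l<c$ for $l\le\nu$ and $a_l>c+2$ for $l>\nu$. For a degree sequence $e$ and an index $i$ with $p(e_i)\ne0$, put $r=i-h(e_i)$. We have the following bounds.

| | $e\le d^-$ | $e\ge d^+$ |
|---|---|---|
| $i<\nu$ | $r\ge0,\ e_i<c$ | $r<0$ |
| $i=\nu$ | $r\ge0,\ e_i\le c$ | $r\le0,\ e_i>c$ |
| $i=\nu+1$ | $r\ge1,\ e_i\le c+1$ | $r\le1,\ e_i>c+1$ |
| $i>\nu+1$ | $r\ge2$ | $r\le1,\ e_i>c+1$ |

For $e\le d^-$, every such $(r,e_i)$ lies in $\Omega$, so $L_{a,c}(\pi(e))=0$ by (i). For $e\ge d^+$, none lies in $\Omega$, so again $L_{a,c}(\pi(e))=0$. Thus $L_{a,c}$ vanishes on the facet, while
$$L_{a,c}(\pi(d))=\pi(d)_{\nu,c}\,|p(c)|>0.$$

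Suppose now that $\beta\notin\mathcal P$. Choose $\gamma$ in the interior of one of the cones, in such a way that the segment from $\gamma$ to $\beta$ meets no face of codimension at least two. The last point $\gamma'$ of $\mathcal P$ on this segment lies in the relative interior of a facet.

This facet is not of type (2), since $\gamma'$ would then be an interior point of $\mathcal P$. So one of the forms defining $\mathcal K$ is nonzero on $\mathbb V$ and vanishes at $\gamma'$. It is positive at the interior point $\gamma$ of $\mathcal K$, and therefore negative at $\beta$. This contradicts $\beta\in\mathcal K$. ∎

**3.3 Lemma.** *Let $A$ be standard, with $A_0=\Delta$. Suppose that every module of finite dimension over $\Delta$ has a decomposable Betti table, with all degree sequences of length $n$. Then $A$ satisfies* (D).

*Proof.* Let $\beta(M)$ be supported in the rows $j-i\le\rho$, and take $N>\rho$. By 1.4 (i), the table of $M/M_{>N}$ differs from $\beta(M)$ only in the row $j-i=N$. Its zeroth column is unchanged.

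The differences $d_i-i$ of a degree sequence are nondecreasing. Hence the sequences in the decomposition of $\beta(M/M_{>N})$ have the form
$$d=(e_0,\dots,e_s,\,N+s+1,\dots,N+n),$$
where all $(i,e_i)$ lie in the support of $\beta(M)$. The sequences $e$ form a chain in a finite set independent of $N$. The coefficients sum to $\sum_j\beta_{0j}(M)$, so they are bounded.

Pass to an infinite set of values of $N$ on which the chain is constant and the coefficients converge. By 1.1 (i), for $i\le s$,
$$\pi(d)_{i,e_i}=\pi(e)_{i,e_i}\prod_{l>s}\frac{N+l-e_0}{N+l-e_i}\longrightarrow\pi(e)_{i,e_i}.$$
In the limit we obtain a decomposition of $\beta(M)$. ∎

## 4. An Application: The Boij–Söderberg Conjectures

**4.1 Lemma.** *Let $A$ be standard, and let $D$ be a division $k$-algebra containing $\Delta=A_0$. Suppose that this inclusion extends to a graded homomorphism $\varphi:A\to D[y]$ with $\varphi(x_i)=\sum_au_{ia}y_a$ and $u$ invertible. Then $A$ satisfies* (D).

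*Proof.* Consider the map
$$D\otimes_\Delta A\longrightarrow D[y],\qquad b\otimes f\longmapsto b\,\varphi(f).\tag{i}$$
Write $y_a=\sum_iv_{ai}\varphi(x_i)$, where $v=u^{-1}$. Since $y_a$ is central,
$$y_a\,b\,\varphi(f)=\sum_ib\,v_{ai}\,\varphi(x_if).$$
So the image of (i) is stable under all the $y_a$, and (i) is surjective. In each degree, both sides have the same finite left dimension over $D$. Hence (i) is bijective, and $D[y]$ is a free right $A$-module.

Let $F$ be the minimal resolution of an $A$-module $M$. Then $D[y]\otimes_AF$ is a free resolution of $D[y]\otimes_AM\cong D\otimes_\Delta M$. It is minimal because $\varphi$ preserves degrees.

These two modules therefore have the same Betti table, and the second is finite dimensional over $D$ when the first is finite dimensional over $\Delta$. Apply Proposition 3.2 and Lemma 3.3. ∎

**4.2 Theorem.** *Let $\mathcal A$ be a quantization of a polynomial algebra in $n$ variables over a field $k$ of characteristic zero.*

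(1) *For every coefficient ring $\Delta$, and in particular for $\Delta=k((\hbar))$, the Betti table of every finitely generated graded $A_\Delta$-module is uniquely a positive rational combination of pure diagrams along a chain.*

(2) *There is a division $k$-algebra $E$, depending only on $k$ and $n$, such that $A_{E((\hbar))}$ also satisfies* (E). *Its cone of Betti tables is thus exactly that of $S$.*

*Proof.* (1) For $\Delta=E((\hbar))$, combine Lemma 1.4, Theorem 2.4 and Lemma 4.1. This includes $\Delta=K$.

Now let $\Delta$ be a field extension of $K$. By Lemma 3.3, it suffices to consider a module $M$ of finite dimension. Its structure constants lie in a finitely generated $K$-subalgebra $R\subset\Delta$. By 1.4 (i), its Betti table is determined by the ranks of finitely many matrices over $R$.

Invert a nonzero minor of maximal size in each of these matrices, and reduce modulo a maximal ideal. This gives a module with the same Betti table over $A_{K'}$, for a finite extension $K'/K$. Viewed over $A_K$, its table is $[K':K]\,\beta(M)$. By the proof of Lemma 4.1, this table is decomposable with all degree sequences of length $n$, as required.

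Uniqueness and rationality were noted in 1.1.

(2) Choose $D$ and $\varphi$ by applying Proposition 2.3 and Theorem 2.4 to the division algebra $k$. Put $E=D^{\mathrm{op}}$, and make $N=D((\hbar))[y]$ a left $A_{E((\hbar))}$-module by
$$(f\otimes b)\cdot m=\varphi(f)\,m\,b.$$
Since the transpose of $u$ is invertible, we can write $y_a=\sum_i\varphi(x_i)w_{ia}$. The argument for 4.1 (i), with the sides exchanged, shows that $N$ is free of rank one, with generator $1$.

Multiplication by $S$ commutes with this action, and $N$ is free over $S$. Hence $N\otimes_S-$ takes minimal free resolutions over $S$ to minimal free resolutions over $A_{E((\hbar))}$ with the same Betti tables. Now use 1.5 (3). ∎

**4.3** For quantum affine spaces, the parameters may be arbitrary and no extension of coefficients is needed.

**Theorem.** *Let $q_{ij}\in k^*$ satisfy $q_{ii}=q_{ij}q_{ji}=1$. Then*
$$A=k\langle x_1,\dots,x_n\rangle/(x_ix_j-q_{ij}x_jx_i)$$
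*satisfies both* (D) *and* (E).

*Proof.* The algebra $A$ is a noetherian domain, and its Koszul complex shows that it is standard. Let $D$ be its division ring of fractions. The homomorphism $A\to D[y]$ given by $x_i\mapsto x_iy_i$ has an invertible diagonal matrix of coefficients. Lemma 4.1 gives (D).

For (E), we use twisting as in [16]. Choose a bicharacter $\sigma$ of $\mathbb Z^n$ with $\sigma(\varepsilon_i,\varepsilon_j)/\sigma(\varepsilon_j,\varepsilon_i)=q_{ij}$, where the $\varepsilon_i$ are the standard basis vectors. The new product $f*g=\sigma(|f|,|g|)fg$ on multihomogeneous elements turns $S$ into $A$.

The same formula turns $\mathbb Z^n$-graded $S$-modules into $A$-modules. This functor is exact and preserves free modules and degrees, so it preserves Betti tables. Apply it to the modules of 1.5 (3). ∎

**4.4** Theorem 4.2 also applies to algebras with numerical parameters. As usual, *very general* means outside a countable union of proper closed subsets.

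**Corollary.** *Let $X$ be an irreducible complex variety. Let $A_z$ $(z\in X)$ be the quadratic algebras defined by a morphism from $X$ to the Grassmannian of $\binom n2$-dimensional subspaces of $\mathbb C^n\otimes\mathbb C^n$. Suppose that $A_{z_0}$ is the polynomial algebra for some $z_0$, and that the very general $A_z$ has Hilbert series $(1-t)^{-n}$. Then the very general $A_z$ satisfies* (D).

*Proof.* We may assume that $\dim X>0$. The data are defined over a countable algebraically closed field $k_0\subset\mathbb C$. Let $A_\eta$ be the generic member, an algebra over $k_0(X)$. A very general $z$ is generic over $k_0$, so $A_z=A_\eta\otimes_{k_0(X)}\mathbb C$. In particular, $A_\eta$ has Hilbert series $(1-t)^{-n}$.

Choose a discrete valuation ring of $k_0(X)$ dominating the local ring at $z_0$, and write its completion as $k[[\hbar]]$. The family defines a quadratic algebra $\mathcal A$ over $k[[\hbar]]$. Each $\mathcal A_j$ has special and generic fibres of equal dimension, so it is free. Thus $\mathcal A$ is a quantization.

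Choose a field $\Delta$ containing both $\mathbb C$ and $k((\hbar))$ over $k_0(X)$. Then $A_z\otimes_{\mathbb C}\Delta\cong A_\Delta$. Field extension preserves Betti tables, so Theorem 4.2 (1) applies. ∎

*Examples.* (1) The Sklyanin and Feigin–Odesskii algebras attached to an elliptic curve depend on a point $\tau$ of that curve. They are polynomial algebras at $\tau=0$ and have polynomial Hilbert series when $\tau$ is not torsion [4, 15]. So they satisfy (D), in every dimension, for all but countably many $\tau$.

(2) The algebras of quantum matrices over $\mathbb C$ satisfy (D) for every transcendental $q$.

(3) The homogenized Weyl algebras and the homogenized enveloping algebras of finite-dimensional Lie algebras all satisfy (D). Indeed, replacing the central homogenizing variable $z$ by $\hbar z$ in the relations gives a quantization, which over $K$ is isomorphic to the original algebra.

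**4.5** Finally, the argument of [2, 3] gives the multiplicity bounds conjectured by Herzog, Huneke and Srinivasan.

Let $M\ne0$ be generated in degree zero by a minimal set of $b$ elements. Write its Hilbert series as $f(t)/(1-t)^{n-c}$, where $e(M)=f(1)\ne0$. Let $m_i$ and $M_i$ be the least and the greatest $j$ with $\beta_{ij}(M)\ne0$.

**Corollary.** *Over any of the algebras for which* (D) *was proved in 4.2–4.4,*
$$e(M)\le\frac{b\,M_1\cdots M_c}{c!},$$
*with equality if and only if $M$ has a pure resolution of length $c$. If $M$ has projective dimension $c$, then also*
$$e(M)\ge\frac{b\,m_1\cdots m_c}{c!}.$$

*Proof.* For $d=(0,d_1,\dots,d_s)$, formula 1.1 (i) expresses $\sum_i(-1)^i\pi(d)_{i,d_i}t^{d_i}$ as $(-1)^sd_1\cdots d_s$ times the $s$-th divided difference of the function $j\mapsto t^j$. As $t\to1$, this is asymptotic to $(1-t)^sd_1\cdots d_s/s!$.

Write $\beta(M)=\sum_r c_r\pi(d^r)$, so that $\sum_rc_r=b$. It follows that $c$ is the least length among the $d^r$, and that
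$$e(M)=\frac1{c!}\sum_{d^r\text{ of length }c}c_r\,d^r_1\cdots d^r_c.$$
Since $m_i\le d_i^r\le M_i$, this gives the upper bound and its equality case. If $M$ has projective dimension $c$, then every $d^r$ has length $c$, and the lower bound follows as well. ∎
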